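# Two central forces and one convex function: a short proof of the classification of planar affine fluid motions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Roberts, Shkoller and Sideris integrated and classified the affine motions of a planar incompressible fluid surrounded by vacuum, with or without a magnetic field. We give a short, self-contained proof. In complex notation the system is a pair of central-force equations. Comparing the two gives one scalar Newton equation, which is nonsingular for all initial data. The classification then follows from time reversal and the convexity of one function.

## 1. The problem and previous work

Give the real $2\times2$ matrices the inner product $\langle A,B\rangle=\operatorname{tr}A^\top B$, and put
$$
Z=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad K=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad U(\theta)=e^{\theta Z}.
$$
Fix $\kappa\ge0$. A *solution* is a $C^2$ curve $A(t)$ satisfying
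$$
\ddot A+\kappa A=\lambda\operatorname{cof}A,\qquad \det A=1, \tag{1}
$$
for some real function $\lambda(t)$. The phase space is the tangent bundle of $\mathrm{SL}(2,\mathbb R)$,
$$
\mathcal D=\{(A,B):\det A=1,\ \langle\operatorname{cof}A,B\rangle=0\}.
$$

The fluid occupies the ellipse $\{A(t)y:|y|\le1\}$. At the point $A(t)y$, its velocity is $\dot Ay$, its magnetic field is $\pm\sqrt\kappa\,AZy$, and its pressure is $\frac12\lambda(1-|y|^2)$. Equation (1) is its momentum equation. The case $\kappa>0$ is MHD. The case $\kappa=0$ is a perfect fluid, and (1) is then the geodesic equation of $\mathrm{SL}(2,\mathbb R)$.

**Known results.** Sideris [S] proved global existence and studied linear asymptotics for affine perfect fluids in three dimensions. Roberts, Shkoller and Sideris [RSS] integrated (1) in their Theorems 7.12 and 8.5, and classified its solutions in their §§10–12. I take all of this together as the main theorem.

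Their proof passes through a chart, its metric, a Legendre transformation, and separate reductions for zero and nonzero values of one angular momentum. It then uses six phase portraits and differential inequalities near a saddle. Rosevear, Sottile and Wong [RSW] later studied geodesics on $\mathrm{SL}(n)$, including $n=2$; this concerns $\kappa=0$. The proof in [RSS] is the only one I know of the whole theorem, although I could not search the literature.

**What is new.** The contribution is a simpler proof.

* The Hamiltonian reductions are replaced by the two identities (7) and a few lines of algebra. The resulting equation (9) is valid for all angular momenta, even when the ellipse passes through a disk.
* The six phase portraits are replaced by one short lemma.
* The saddle analysis is replaced by the integration of a logarithmic derivative.

Two estimates also improve. We find the exact exponential rate $\alpha$ of convergence to a rotating disk, where [RSS] obtains each rate $\mu<\alpha$. The recurrence constant drops from $8\pi$ to $2\pi$.

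**Borrowed ideas.** The complex notation is the classical identification $\mathrm{SL}(2,\mathbb R)\cong\mathrm{SU}(1,1)$; [RSS] uses the corresponding real basis. Differentiating $|A|^2$ twice is the Lagrange–Jacobi virial method. I recall it from [RSW], and I recall $|A|^2$ as a phase-plane variable in another version of [RSS], so I claim no novelty for that variable. The pressure formula is in [RSS] and is a form of Joachimsthal's integral on a quadric. The pigeonhole argument in Step 7 follows [RSS], and the double integration in Step 8 follows [S] and [RSS]. No result of these papers is assumed.

## 2. The theorem

For any two matrices $A,B$, define
$$
X_1=\tfrac12|B|^2+\tfrac\kappa2|A|^2,\qquad X_2=\tfrac12\langle ZA-AZ,B\rangle,\qquad X_3=\tfrac12\langle ZA+AZ,B\rangle .
$$
Along a solution take $B=\dot A$, and put
$$
s=\tfrac12|A|^2,\qquad J=2X_1+X_2^2-X_3^2,\qquad V(s)=\kappa s+\frac{X_2^2}{2(s-1)}+\frac{X_3^2}{2(s+1)} .
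$$
Thus $\dot s=\langle A,\dot A\rangle$. Throughout, a fraction with $X_2$ or $\xi_2$ in its numerator is omitted when that constant is zero.

Call a solution *rigid* if $s$ is constant. Call a solution, or its initial data, *critical* if
$$
X_2=0\quad\text{and}\quad X_1=\kappa+\tfrac14X_3^2 .
$$

**Theorem.**

**(a) Existence, integrability and pressure.** Each $(A_0,B_0)\in\mathcal D$ is the initial data of a unique solution, defined on all of $\mathbb R$. The flow is Hamiltonian. The $X_i$ are conserved, Poisson commute, and are independent on an open dense set. Moreover $\lambda=J/(2s^2)$. Hence the pressure keeps its sign, and it vanishes exactly when $J=0$. In that case $\ddot A+\kappa A=0$, so that $A=A_0+tB_0$ if $\kappa=0$.

**(b) Integration.** The solutions are exactly the curves
$$
A=F(q):=\tfrac1{\sqrt2}\,U\!\left(\tfrac{q_3+q_2}2\right)(\rho I+q_1K)\,U\!\left(\tfrac{q_3-q_2}2\right),\qquad \rho=\sqrt{2+q_1^2},
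$$
where $\xi_2,\xi_3$ are constants and
$$
\begin{gathered}
\dot q_1=\frac{\rho^2\xi_1}{2(1+q_1^2)},\qquad \dot q_2=\frac{\xi_2}{q_1^2},\qquad \dot q_3=\frac{\xi_3}{\rho^2},\\
\dot\xi_1=\left(\frac{\xi_1^2}{2(1+q_1^2)^2}+\frac{\xi_2^2}{q_1^4}+\frac{\xi_3^2}{\rho^4}-2\kappa\right)q_1 .
\end{gathered}\tag{2}
$$
Here $q_1>0$ if $\xi_2\ne0$, and $q_1\in\mathbb R$ if $\xi_2=0$. All solutions of (2) are global. They satisfy $s=1+q_1^2$, $X_2=\xi_2$, $X_3=\xi_3$, and
$$
X_1=\frac{\rho^2\xi_1^2}{4(1+q_1^2)}+V(1+q_1^2). \tag{3}
$$
The fluid ellipse has semiaxes $(\sqrt{s+1}\pm\sqrt{s-1})/\sqrt2$.

**(c) Rigid solutions.**

* A solution is constant if and only if $X_1=\kappa$.
* It stays in $\mathrm{SO}(2)$ if and only if $A_0\in\mathrm{SO}(2)$ and $X_1=\kappa+\frac14X_3^2$. Then $A=U(\frac12X_3t)A_0$.
* If $s_0=s(0)>1$, it is rigid if and only if $V(s_0)=X_1$ and $V'(s_0)=0$.

**(d) Classification.** Every nonrigid solution behaves as follows.

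| | not critical | critical |
|---|---|---|
| $\kappa>0$ | $s$ is periodic | $\dot s$ has exactly one zero, and $s\searrow1$ in both time directions |
| $\kappa=0$ | $\dot s$ has exactly one zero, and $s\nearrow\infty$ in both time directions | $\dot s$ never vanishes; $s\searrow1$ in one time direction and $s\nearrow\infty$ in the other |

In the critical column, $s>1$ at all times and $X_3^2>8\kappa$.

**(e) Stable and unstable manifolds.** Fix $X_3$ with $X_3^2>8\kappa$, and put $\alpha=\frac12\sqrt{X_3^2-8\kappa}$. Let $\mathcal W$ be the set of critical data with this value of $X_3$, and let $\mathcal R$ be its subset where $A\in\mathrm{SO}(2)$.

Then $\mathcal R$ is the orbit of the rotation $U(\frac12X_3t)$. The set $\mathcal W\setminus\mathcal R$ is an invariant three-manifold of nonrigid orbits, on which $\langle A,B\rangle$ takes both signs. In each time direction $t\to\pm\infty$ in which such an orbit has $s\to1$, there are $\theta_\pm\in\mathbb R$ and $C_\pm>0$ with
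$$
\left|\frac{d^j}{dt^j}\Big[A(t)-U(\tfrac12X_3t+\theta_\pm)\Big]\right|\sim C_\pm\alpha^je^{-\alpha|t|},\qquad j=0,1. \tag{4}
$$
Thus, by (d), all these orbits are homoclinic to $\mathcal R$ when $\kappa>0$. When $\kappa=0$, the parts of $\mathcal W$ where $\langle A,B\rangle<0$ and $\langle A,B\rangle>0$ are invariant, and are respectively the stable and unstable manifolds of $\mathcal R$.

**(f) Quasi-periodicity and recurrence.** Suppose $s$ has period $T>0$. Let $\omega_1$ and $\omega_2$ be the means of $X_3/(s+1)$ and $X_2/(s-1)$ over a period. Then
$$
A(t)=U\!\left(\tfrac{\omega_1+\omega_2}2t\right)\hat A(t)\,U\!\left(\tfrac{\omega_1-\omega_2}2t\right),
$$
where $\hat A$ has period $2T$, and has period $T$ if $A$ never meets $\mathrm{SO}(2)$. For each integer $N\ge1$ there is $\ell\in\{1,\dots,N^2\}$ such that
$$
|A(t+2\ell T)-A(t)|\le 2\pi|A(t)|/N\qquad\text{for all }t.
$$
A rigid solution is either periodic or dense in $\{A\in\mathrm{SL}(2,\mathbb R):|A|=|A_0|\}$.

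**(g) Scattering.** Suppose $\kappa=0$ and $s\to\infty$ as $t\to\infty$. There is a unique pair of matrices $A_\infty,B_\infty$ such that $E(t)=A(t)-A_\infty-tB_\infty\to0$. For $t\ge0$ and $j=0,1,2$, we have $|E^{(j)}(t)|\le C(1+t)^{-1-j}$. Moreover $B_\infty\neq0$, $X_i(A_\infty,B_\infty)=X_i$ for $i=1,2,3$, and
$$
\det B_\infty=\langle\operatorname{cof}A_\infty,B_\infty\rangle=0,\qquad \det A_\infty=\frac{X_3^2-X_2^2}{2X_1}.
$$
The analogous statement holds as $t\to-\infty$.

## 3. Proof

### Step 1. Two central forces

Identify a matrix with the pair $(z,w)\in\mathbb C^2$ for which it acts on $\mathbb R^2=\mathbb C$ by $\zeta\mapsto(z\zeta+w\bar\zeta)/\sqrt2$. In terms of real and imaginary parts,
$$
A=\frac1{\sqrt2}\begin{pmatrix}z_1+w_1&w_2-z_2\\ w_2+z_2&z_1-w_1\end{pmatrix}.
$$
This identification is a linear isometry, and
$$
\begin{gathered}
2\det A=|z|^2-|w|^2,\qquad \operatorname{cof}A=(z,-w),\\
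U(\beta)AU(\gamma)=\big(e^{i(\beta+\gamma)}z,\ e^{i(\beta-\gamma)}w\big).
\end{gathered}\tag{5}
$$
In particular $ZA=(iz,iw)$ and $AZ=(iz,-iw)$, so
$$
X_3=\operatorname{Im}(\bar z\dot z),\qquad X_2=\operatorname{Im}(\bar w\dot w).
$$
Equation (1) becomes
$$
\ddot z=(\lambda-\kappa)z,\qquad \ddot w=-(\lambda+\kappa)w,\qquad |z|^2=s+1,\qquad |w|^2=s-1. \tag{6}
$$
Thus $s\ge1$, with equality exactly when $w=0$, that is, when $A\in\mathrm{SO}(2)$.

The coefficients in (6) are real, so $X_2$ and $X_3$ are conserved. So is $X_1$, because $\dot X_1=\lambda\langle\operatorname{cof}A,\dot A\rangle=0$. Differentiating $|z|^2$ and $|w|^2$ gives the key identities
$$
\boxed{\ \bar z\dot z=\tfrac12\dot s+iX_3,\qquad \bar w\dot w=\tfrac12\dot s+iX_2.\ } \tag{7}
$$

### Step 2. Existence and integrability

If $\ddot A+\kappa A=\lambda\operatorname{cof}A$, then $D=\det A$ satisfies
$$
\ddot D=2\det\dot A+2\lambda s-2\kappa D.
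$$
Hence $D\equiv1$ forces
$$
\lambda=(\kappa-\det\dot A)/s. \tag{8}
$$
Conversely, this choice of $\lambda$ gives an analytic ODE on $\{A\ne0\}$. Along its solutions $\ddot D=2\kappa(1-D)$. Data in $\mathcal D$ have $D(0)=1$ and $\dot D(0)=0$, so $D\equiv1$. Thus (1) has unique local solutions, and they are analytic. They are global because $|\dot A|^2\le2X_1$ and $|A|^2\ge2$.

For the Hamiltonian assertions only, we use two textbook facts [A] about a submanifold of Euclidean space, with its tangent and cotangent bundles identified by the metric:

* Motion under a potential and a normal constraint force is the Hamiltonian flow of the energy.
* For a tangent vector field $Y$, the Hamiltonian flow of $\langle Y(A),B\rangle$ is the lift of the flow of $Y$.

So $X_1$ generates (1), while $X_2$ and $X_3$ generate the rotations of $(w,\dot w)$ and of $(z,\dot z)$. These rotations preserve all three $X_i$, so the $X_i$ Poisson commute.

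Their gradients with respect to $B$ are the tangent vectors $B$, $(0,iw)$ and $(iz,0)$. The last two are orthogonal to each other and to $A$. Hence the three are independent on the open dense set $\{\langle A,B\rangle\ne0\}$, where $w\neq0$ by (7).

### Step 3. One scalar equation

Put $a=|\dot z|^2$ and $b=|\dot w|^2$. The definition of $X_1$, formula (8), and the squared moduli in (7) give
$$
\begin{aligned}
a+b&=2X_1-2\kappa s, &\qquad (s+1)a&=\tfrac14\dot s^2+X_3^2,\\
a-b&=2\kappa-2\lambda s, &\qquad (s-1)b&=\tfrac14\dot s^2+X_2^2.
\end{aligned}
$$
Subtract the two equations on the right and use those on the left:
$$
X_3^2-X_2^2=s(a-b)+(a+b)=2X_1-2\lambda s^2 .
$$
So $\lambda=J/(2s^2)$, which completes **(a)**.

Next multiply the equation for $a+b$ by $s^2-1$ and use the equations on the right. The result is $\frac12\dot s^2=G(s)$, where
$$
\begin{aligned}
G(s)&=\frac{2(X_1-\kappa s)(s^2-1)-X_2^2(s+1)-X_3^2(s-1)}{s}\\
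&=2X_1s-2\kappa s^2+2\kappa-X_2^2-X_3^2-J/s .
\end{aligned}
$$
Also $\ddot s=|\dot A|^2+\langle A,\ddot A\rangle=2X_1-4\kappa s+2\lambda=G'(s)$. Thus every solution satisfies
$$
\boxed{\ \ddot s=G'(s),\qquad \tfrac12\dot s^2=G(s).\ } \tag{9}
$$
We never divided by $w$ or by $\dot s$, and $G$ is smooth on $(0,\infty)$.

Three properties of $G$ can be read off. First, on $(1,\infty)$,
$$
G(s)=\frac{2(s^2-1)}s\big(X_1-V(s)\big),\qquad\text{and } V \text{ is convex}. \tag{10}
$$
Second, $G(1)=-2X_2^2$ and $G'(1)=4(X_1-\kappa)+X_2^2-X_3^2$. Hence
$$
G(1)=G'(1)=0\iff\text{the solution is critical}. \tag{11}
$$
Third, for critical values of the $X_i$,
$$
2G(s)=\frac{(s-1)^2\big(X_3^2-4\kappa(s+1)\big)}s. \tag{12}
$$

### Step 4. Polar form: proof of (b)

By (5), $F(q)=(\rho e^{iq_3},q_1e^{iq_2})$. Every solution has this form with smooth $q(t)$, as we now check.

The component $z$ never vanishes. If $X_2\ne0$, neither does $w$, and we take $q_1=|w|$. If $X_2=0$, then $w(0)$ and $\dot w(0)$ lie on a common line $e^{iq_2}\mathbb R$. The real linear equation for $w$ in (6) keeps it on that line, so we take $q_2$ constant and $q_1=e^{-iq_2}w$.

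Set $\xi_2=X_2$, $\xi_3=X_3$ and
$$
\xi_1=\dot q_1+\frac{q_1}\rho\dot\rho=\frac{2(1+q_1^2)}{\rho^2}\dot q_1 .
$$
This definition and (7) give the first line of (2). The radial parts of (6) are
$$
\ddot q_1=\Big(\frac{\xi_2^2}{q_1^4}-\kappa-\lambda\Big)q_1,\qquad \ddot\rho=\Big(\frac{\xi_3^2}{\rho^4}-\kappa+\lambda\Big)\rho .
$$
Substitute them into
$$
\dot\xi_1=\ddot q_1+\frac{q_1}\rho\ddot\rho+\frac{2q_1\dot q_1^2}{\rho^4}.
$$
The multiplier cancels, and the last equation of (2) results. Formula (3) is $X_1=\frac12(\dot q_1^2+\dot\rho^2)+V(s)$. The semiaxes are the diagonal entries of $(\rho I+q_1K)/\sqrt2$.

Conversely, take any initial point $(q^0,\xi^0)$ for (2), and let $\dot q^0$ be the velocity that (2) prescribes there. Solve (1) with data $(F(q^0),DF(q^0)\dot q^0)\in\mathcal D$. The construction above can be started at $q^0$, and it gives a global solution of (2) through $(q^0,\xi^0)$. By uniqueness, every solution of (2) arises in this way.

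### Step 5. Classification: proof of (c) and (d)

By (9) and ODE uniqueness, a solution is rigid if and only if $G(s)=G'(s)=0$ at some time. By (10) and (11), this gives the last two criteria in (c); note that $A_0\in\mathrm{SO}(2)$ already implies $X_2=0$. If $s\equiv1$, then $w=0$ and (7) gives $\dot z=\frac i2X_3z$. Thus $A=U(\frac12X_3t)A_0$.

For the first criterion, write $X_1-\kappa=\frac12|\dot A|^2+\kappa|w|^2$. If this vanishes, $A$ is constant. If $A$ is constant, (6) gives $\lambda=\kappa$ and then $\kappa w=0$, so it vanishes. This proves **(c)**.

**Lemma.** *Suppose $s$ is neither constant nor periodic. Then $\dot s$ has at most one zero. In each time direction $s$ tends to $1$ or to $\infty$, and the limit $1$ occurs only for critical solutions.*

*Proof.* If $\dot s(t_0)=0$, uniqueness for $\ddot s=G'(s)$ gives $s(2t_0-t)=s(t)$. Two such reflections would make $s$ periodic. So $\dot s$ has at most one zero, and in each time direction $s$ has a limit $\sigma\in[1,\infty]$.

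Suppose $\sigma<\infty$. Then $\dot s^2\to2G(\sigma)$, which must be zero because $s$ converges. Likewise $\ddot s\to G'(\sigma)$, which must be zero because $\dot s$ converges.

If $\sigma>1$, then (10) gives $V(\sigma)=X_1$ and $V'(\sigma)=0$. By convexity $V\ge X_1$, so $G\le0$ on $[1,\infty)$. This forces $\dot s\equiv0$, a contradiction. Hence $\sigma=1$, and the solution is critical by (11). ∎

Now let $A$ be nonrigid.

*Suppose it is not critical.* If $\kappa>0$, then $s\le X_1/\kappa$. Neither limit in the lemma is possible, so $s$ is periodic.

If $\kappa=0$, then $V$ is nonincreasing. Were $s$ periodic, its maximum $\sigma>1$ would satisfy $V(\sigma)=X_1$. Then $G\le0$ on $[1,\sigma]$, forcing $\dot s\equiv0$. So the lemma applies: both limits are $\infty$, and $\dot s$ vanishes exactly once.

*Suppose it is critical.* Then $s$ never equals $1$, by (c). Since $\dot s\not\equiv0$, formula (12) gives $X_3^2>8\kappa$. It also shows that $\dot s$ can vanish at no more than one value of $s$. A nonconstant periodic function has distinct maximum and minimum values, so $s$ is not periodic and the lemma applies.

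If $\kappa>0$, then $s$ is bounded, so both limits are $1$ and $\dot s$ vanishes exactly once. If $\kappa=0$, then $\dot s$ never vanishes, by (12). The two limits are then distinct, so they are $1$ and $\infty$. This proves **(d)**.

### Step 6. Convergence to a rotating disk: proof of (e)

By (c) and direct substitution, $\mathcal R=\{(Q,\frac12X_3ZQ):Q\in\mathrm{SO}(2)\}$, which is the stated orbit. The set $\mathcal W$ is invariant by (a).

The function (12) has no multiple zero in $(1,\infty)$, so every orbit in $\mathcal W\setminus\mathcal R$ is nonrigid. Such an orbit has a point where $\dot s\ne0$. The $dX_i$ are independent there by Step 2, hence along the whole orbit by conservation. So $\mathcal W\setminus\mathcal R$ is a three-manifold.

For $s_0$ slightly above $1$, formulas (12) and (10) give $V(s_0)<X_1$. With $q_1=\sqrt{s_0-1}$, equation (3) then has a root $\xi_1$ of each sign. By (b), these roots give data in $\mathcal W\setminus\mathcal R$ with each sign of $\dot s$.

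By time reversal, it suffices to prove (4) as $t\to+\infty$. Put $r=|w|=\sqrt{s-1}$, which eventually decreases to $0$. For large $t$, (9) and (12) give
$$
\frac{\dot r}r=-\sqrt{\frac{\alpha^2-\kappa r^2}{1+r^2}}=-\alpha+O(r^2).
$$
So $r$ decays exponentially, and $r^2$ is integrable at $+\infty$. Integrating the same equation now shows that $\log r+\alpha t$ converges. Since $X_2=0$, we have $|\dot w|=|\dot r|$, and therefore
$$
|w|\sim C_+e^{-\alpha t},\qquad |\dot w|\sim C_+\alpha e^{-\alpha t},\qquad C_+>0 .
$$
For $z=\rho e^{iq_3}$, each of $\rho-\sqrt2$, $\dot\rho$ and $\dot q_3-\frac12X_3$ is $O(r^2)$. Hence $q_3=\frac12X_3t+\theta_++O(e^{-2\alpha t})$ for some $\theta_+$. It follows that $z-\sqrt2e^{i(X_3t/2+\theta_+)}$ and its derivative are $O(e^{-2\alpha t})$. Since $U(\theta)=(\sqrt2e^{i\theta},0)$, this proves (4).

### Step 7. Quasi-periodicity: proof of (f)

By (5), the stated factorization holds with
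$$
\hat A=\big(\rho e^{i(q_3-\omega_1t)},\ q_1e^{i(q_2-\omega_2t)}\big).
$$
By (b), $\rho$ and both exponents have period $T$. The function $q_1$ is analytic and $q_1^2=s-1$ has period $T$. So $q_1(t+T)=\pm q_1(t)$, with one sign for all $t$. The sign is $+$ if $q_1$ has no zero, that is, if $A$ avoids $\mathrm{SO}(2)$. This gives the periods of $\hat A$.

Consequently
$$
A(t+2\ell T)=\big(e^{2i\ell T\omega_1}z(t),\ e^{2i\ell T\omega_2}w(t)\big).
$$
Cut $(\mathbb R/2\pi\mathbb Z)^2$ into $N^2$ squares of side $2\pi/N$. Two of the points $2kT(\omega_1,\omega_2)$, $0\le k\le N^2$, lie in the same square. The difference $\ell$ of their indices satisfies $|e^{2i\ell T\omega_j}-1|\le2\pi/N$ for $j=1,2$. This gives the recurrence estimate.

A rigid solution has the form $(e^{i\omega_1t}z(0),e^{i\omega_2t}w(0))$. It is periodic if the frequencies are rationally dependent. Otherwise, by Kronecker's theorem, it is dense in $\{|z|=|z(0)|,\ |w|=|w(0)|\}$. This torus is the set in (f).

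### Step 8. Scattering: proof of (g)

The solution is not constant, so $X_1>0$. By (9), $\ddot s=2X_1+J/s^2\to2X_1$, so $s\sim X_1t^2$. Hence, for $t\ge0$,
$$
|\ddot A|=|\lambda||A|=O(s^{-3/2})=O((1+t)^{-3}).
$$
Define
$$
E(t)=\int_t^\infty(\tau-t)\ddot A(\tau)\,d\tau .
$$
It satisfies the stated bounds and $\ddot E=\ddot A$, so $A-E=A_\infty+tB_\infty$ for constant matrices $A_\infty,B_\infty$. These are unique, because an affine function that tends to zero vanishes.

Letting $t\to\infty$ gives $X_1=\frac12|B_\infty|^2$, so $B_\infty\ne0$. The forms $X_2$ and $X_3$ are bilinear and alternating. Thus $X_i(A,\dot A)=X_i(A_\infty,B_\infty)+O(1/t)$ for $i=2,3$, and these invariants also pass to the limit. Next,
$$
1=\det A=t^2\det B_\infty+t\langle\operatorname{cof}A_\infty,B_\infty\rangle+O(1),
$$
so both displayed coefficients vanish.

Write $A_\infty=(z_*,w_*)$ and $B_\infty=(u,v)$. We have just shown that $|u|^2=|v|^2=X_1$, and that $\bar z_*u$ and $\bar w_*v$ have equal real parts and imaginary parts $X_3$ and $X_2$. Therefore
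$$
2X_1\det A_\infty=|\bar z_*u|^2-|\bar w_*v|^2=X_3^2-X_2^2 .
$$
Time reversal handles $t\to-\infty$. The theorem is proved. ∎

## 4. Correspondence with the original statements

| Part | Results of [RSS] |
|---|---|
| (a) | Theorems 5.2, 5.5, 6.7, 9.2 |
| (b) | Theorems 7.12 and 8.5 |
| (c) | Theorem 10.2 |
| (d) | Theorems 11.1 and 12.1 |
| (e) | Theorems 11.2 and 12.2, Corollary 11.4 |
| (f) | Theorems 11.6 and 11.8 |
| (g) | Theorem 12.3 |

When $X_2=0$, [RSS] uses $\xi_2$ to store the constant angle $q_2$. It does not enter the other equations there, and we have set it to zero.

We have corrected two slips in the statements. In Theorems 11.1 and 12.1, the quantity tending to $2$ is $|A|^2$, rather than $|A|$. In Theorem 11.2, the strict inequalities for $\langle A,\dot A\rangle$ require excluding $\mathcal R$, where $A$ is itself the limiting rotation.

The phase portraits of [RSS] (Theorems 7.13 and 8.6, stated there without proof) were not needed. The first asserts that the energy (3) is convex in $(q_1,\xi_1)$. That fails at $(\frac12,0)$ for large $|\xi_3|$, since $(2+q_1^2)^{-1}$ has negative second derivative there. The convexity that does hold is that of $V$ in the variable $s$, and it is all that the classification requires.

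## References

[A] V. I. Arnold, *Mathematical Methods of Classical Mechanics*, 2nd ed., Springer, 1989, Chapters 3–4 and Appendix 5.

[RSS] J. Roberts, S. Shkoller and T. C. Sideris, *Affine motion of 2d incompressible fluids surrounded by vacuum and flows in* $\mathrm{SL}(2,\mathbb R)$, arXiv:1811.07781. Numbering follows the supplied version.

[RSW] A. Rosevear, S. Sottile and W. W. Y. Wong, *Geodesic motion on* $\mathrm{SL}(n)$ *with the Hilbert–Schmidt metric*, arXiv preprint, 2021. Cited from memory.

[S] T. C. Sideris, *Global existence and asymptotic behavior of affine motion of 3D ideal fluids surrounded by vacuum*, Arch. Ration. Mech. Anal. 225 (2017), 141–176.
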